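\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{ITheorem}{Theorem}[section]
\newtheorem{ICorollary}[ITheorem]{Corollary}
\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}{Claim}[Theorem]
\theoremstyle{definition}
\newtheorem{IQuestion}[ITheorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\mult}{\operatorname{mult}}
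\newcommand{\an}{\mathrm{an}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Dirichlet's unit theorem for rigid divisors]
{Dirichlet's unit theorem for rigid divisors on arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moriwaki proved that a pseudo-effective arithmetic $\RR$-divisor is
$\RR$-linearly equivalent to an effective one if it is numerically trivial on
the generic fiber. We show that, on arithmetic varieties of dimension at most
three, this conclusion holds for all pseudo-effective choices of Green functions
exactly when the real linear system on the generic fiber consists of one
divisor. The same criterion holds in every dimension if the positive part of the
divisor has square zero. The condition is always necessary, and it is not
sufficient in dimension seven.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

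\section*{Introduction}

Let $X$ be an $n$-dimensional smooth, projective and geometrically integral
variety over a number field $K$, that is, the generic fiber of an arithmetic
variety of dimension $n+1$. An adelic $\RR$-Cartier divisor $\ol D=(D,g)$ on $X$
has the \emph{Dirichlet property} if
\[
\ol D+\widehat{(\varphi)}\geq 0\quad\text{for some }
\varphi\in\Rat(X)^\times_\RR:=\Rat(X)^\times\otimes_\ZZ\RR .
\]
Such a $\ol D$ is pseudo-effective. The fundamental question of Moriwaki
\cite{MoD} asks for the converse, which for $n=0$ is Dirichlet's unit theorem.
The main theorem of \cite{MoD} gives a positive answer when $D$ is numerically
trivial.

The answer is also positive for toric divisors with toric metrics \cite{BMPS}.
For the canonical metric of a polarized dynamical system, Chen and Moriwaki
showed that it is negative in some cases \cite{CM1} and positive in others
\cite{CM2}. These results concern special Green functions, whereas the theorem of
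\cite{MoD} puts a condition on $D$ alone. We ask for which $D$ the answer is
positive for all Green functions.

Let $|D|_\RR$ be the set of effective $\RR$-divisors that are $\RR$-linearly
equivalent to $D$. We call $D$ \emph{rigid} if $|D|_\RR$ has exactly one
element. For a $\QQ$-divisor, this means that the Iitaka dimension is zero. Let
$D=P_\sigma(D)+N_\sigma(D)$ be Nakayama's decomposition, which is the Zariski
decomposition if $n=2$. Our main result is the following.

\begin{ITheorem}\label{thm:main}
Let $n\geq2$, let $H$ be an ample divisor, and let $\ol D$ be pseudo-effective.
Assume that $D$ is numerically equivalent to an effective $\RR$-divisor and that
\begin{equation}\label{eq:square}
(P_\sigma(D)^2\cdot H^{n-2})=0. \tag{$\ast$}
\end{equation}
Then at least one of the following holds.
\begin{enumerate}
\item $\ol D$ has the Dirichlet property.
\item Over a finite extension of $K$, we have $D\sim_\RR f^*\mathfrak a+N$, where
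$f:X\to C$ is a fibration onto a curve, $\deg\mathfrak a>0$ and $N\geq0$.
\end{enumerate}
In particular $|D|_\RR\neq\emptyset$, and $\ol D$ has the Dirichlet property if
$D$ is rigid.
\end{ITheorem}

Moriwaki's theorem is the case $D\equiv0$. For a nef divisor, \eqref{eq:square}
says that the numerical dimension is at most one. On a surface it says only that
$D$ is not big. For instance, the theorem applies to the anticanonical divisor of
the plane blown up at nine points of a smooth cubic, when the proper transform of
the cubic has non-torsion normal bundle.

Rigidity is necessary in every dimension. Put
$X_\infty=\coprod_{v\mid\infty}X_v^{\an}$.

\begin{ITheorem}\label{thm:generic}
Let $\ol D$ be an adelic $\RR$-Cartier divisor such that $|D|_\RR$ has at least
two elements. For $\eta\in C^0(X_\infty)$, let $\mu(\eta)$ be the largest real
number such that $\ol D+(0,\eta-\mu(\eta))$ is pseudo-effective. The functions
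$\eta$ for which this divisor has the Dirichlet property form a meager subset of
the Banach space $C^0(X_\infty)$.
\end{ITheorem}

The two theorems settle our problem on arithmetic varieties of dimension at most
three.

\begin{ICorollary}\label{cor:criterion}
Let $D$ underlie a pseudo-effective adelic $\RR$-Cartier divisor. If $n\leq2$, or
if \eqref{eq:square} holds, then the following are equivalent.
\begin{enumerate}
\item Every pseudo-effective $(D,g)$ has the Dirichlet property.
\item $D$ is rigid.
\end{enumerate}
\end{ICorollary}

One would like this equivalence with no hypothesis, but it is false.

\begin{ITheorem}\label{thm:example}
For every $n\geq6$ there are an $n$-dimensional $X$ and a rigid prime divisor $D$
on $X$ such that some pseudo-effective $(D,g)$ does not have the Dirichlet
property. It can be chosen to come from a smooth arithmetic variety.
\end{ITheorem}

To prove Theorem~\ref{thm:main}, we approximate $\ol D$ by effective divisors and
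remove their limiting fixed part. If the remainder $P$ is numerically trivial,
the Dirichlet property follows. Otherwise $P$ is numerically proportional to a
divisor $F$ that has the intersection numbers of a fiber. We show that a multiple
of $P$ is trivial on the whole support of $F$. Moriwaki's theorem handles each
component. The gluing constants are shown to be roots of unity by using
plurisubharmonic functions at the infinite places and by differentiating sections
at the finite places. An injectivity theorem then extends the trivialization to
$X$, and this produces the fibration.

The last step is related to the work of Ueda \cite{Ue}, Neeman \cite{Ne} and
Totaro \cite{To}. Koike \cite[Theorem~1.2]{Ko} proved that an effective divisor
which is torsion on its support is semiample if it has a smooth semipositive
metric. Our metric is singular, and we use it in the manner of Gongyo and
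Matsumura \cite{GM}. Differentiating sections at the cost of a small ample twist
is a familiar device; see \cite{EKL}. The example of Theorem~\ref{thm:example}
combines the projective bundles of Cutkosky \cite{Cu} with a phenomenon exploited
by Scheiderer \cite{Sc}: a rational space of quadratic forms can contain a
non-zero semidefinite form but no rational one.

We do not know the answer to the following question; see
Remark~\ref{rem:limits}.

\begin{IQuestion}
Does the equivalence in Corollary~\ref{cor:criterion} hold for $3\leq n\leq5$?
Does it hold for divisors of numerical dimension one whose positive part is not
nef on any birational model?
\end{IQuestion}

\subsection*{Conventions and terminology}

\noindent\textbf{1.}
For a place $v$ of $K$, the absolute value $|\cdot|_v$ extends the usual one of
$\QQ$, and $n_v=[K_v:\QQ_v]/[K:\QQ]$. We write $X_v^{\an}$ for the Berkovich
space. At an infinite place this is the complex manifold, taken modulo
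conjugation if $v$ is real. A \emph{divisor} is an $\RR$-Cartier divisor. An
\emph{adelic divisor} is an adelic arithmetic $\RR$-Cartier divisor of $C^0$-type
in the sense of \cite{MoAdel}; the arithmetic divisors of \cite{MoD} are examples.
Our Green functions are half of those used there, so that
$\widehat{(\varphi)}=((\varphi),-\log|\varphi|_v)$. An adelic divisor is
\emph{pseudo-effective} if its sum with every big one is big. For a subvariety
$Z$ and a given place $v$, we write $\inf_Zg_v$ and $\|s\|_Z$ for the infimum and
the supremum norm on $Z_v^{\an}$.

\medskip\noindent\textbf{2.}
The Dirichlet property can be checked after a birational pull-back. By averaging
over a Galois group, it can also be checked after a finite extension of $K$. We
therefore enlarge $K$ freely. In particular, the finitely many prime divisors
that we single out are taken to be geometrically irreducible.

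\medskip\noindent\textbf{3.}
For $n\geq2$ we put $\langle D,D'\rangle=(D\cdot D'\cdot H^{n-2})$. By the Hodge
index theorem, a class of non-negative square which is orthogonal to a non-zero
isotropic class is proportional to it. This holds also in $H^{1,1}(X,\RR)$ for a
complex $X$. We use Zariski's lemma \cite[Lemma~1.1.4]{MoD} in the following
form. Let $F$ be effective, with connected support, and orthogonal to each of its
components. Then every isotropic divisor supported on $F$ is a multiple of $F$.

\medskip\noindent\textbf{4.}
From \cite[Chapter~III, \S1]{Na} we use the following facts on a pseudo-effective
divisor $D$. Each coefficient of $N_\sigma(D)$ is a lower semicontinuous function
of the numerical class of $D$. If $E\geq0$, then $0\leq N_\sigma(E)\leq E$. The
restriction of $P_\sigma(D)$ to any prime divisor is pseudo-effective.

\section{Preliminaries}

This section contains two estimates and a criterion for the Dirichlet property.

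\subsection{Infima of Green functions}

At an infinite place, the second part of the next lemma is a form of
\cite[Lemma~1.3.1]{MoD}.

\begin{Lemma}\label{lem:inf}
Let $V$ be a finite dimensional space of adelic divisors, equipped with a norm.
Let $v$ be a place and let $\Omega\subseteq X_v^{\an}$ be open and non-empty.
There is a constant $C$ such that, if $(E,g)=\ol B+\widehat{(\varphi)}$ with
$\ol B\in V$, $\varphi\in\Rat(X)^\times_\RR$ and $E\geq0$, then
\begin{enumerate}
\item $\sum_wn_w\inf_Xg_w\leq C\|\ol B\|$,
\item $\inf_\Omega g_v\leq\inf_Xg_v+C\|\ol B\|$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By homogeneity it is enough to find constant bounds when $\|\ol B\|\leq1$.

(1) There is a Zariski dense set of algebraic points of bounded height, for
example the preimages of the torsion points under a finite map to $\PP^n$. The
left hand side is at most $h_{\ol B}(x)$ for any such point $x$ outside $E$.

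(2) We may assume $n\geq1$. Changing the Green functions of a basis of $V$ by
bounded functions, we may assume that they are smooth if $v$ is infinite, and
come from a model if $v$ is finite. In the first case the functions $-g_v$ are
$\omega$-plurisubharmonic for a fixed K\"ahler form $\omega$. After subtracting
their suprema they are bounded in $L^1$, which gives (2).

Let $v$ be finite. Divisorial points are dense in $X_v^{\an}$. So we may choose a
normal projective model over $O_{K_v}$ that carries the basis of $V$, and whose
special fiber has a component defining a point of $\Omega$. By
\cite[Theorem~6.5]{dJ} it has a regular projective alteration $\mathscr Y$, with
connected special fiber $\sum m_iY_i$. The pull-back of $(E,g_v)$ is given by a
divisor $\mathscr E+\sum m_ib_iY_i$ with $\mathscr E$ horizontal and effective.
Up to a fixed positive factor, $b_i$ is the value of $g_v$ at the image of the
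point defined by $Y_i$, and $b:=\min b_i$ is the infimum of $g_v$. One of these
points lies in $\Omega$.

Let $\mathscr H$ be ample on $\mathscr Y$. Intersecting with
$Y_j\cdot\mathscr H^{n-1}$, we get
\[
\sum_{i\neq j}m_i(b_i-b_j)(Y_i\cdot Y_j\cdot\mathscr H^{n-1})\leq C_1 .
\]
Thus $b_i-b\leq C_2(1+b_j-b)$ whenever $Y_i$ meets $Y_j$. By connectedness, all
the differences $b_i-b$ are bounded.
\end{proof}

\subsection{Approximating sequences}

We use the main theorem of \cite{MoD} in the following form:
\begin{equation}\label{eq:M}
\text{if $\ol D$ is pseudo-effective and $D\equiv0$, then $D\sim_\RR0$.}
\tag{M}
\end{equation}
It applies to adelic divisors, because each of them is bounded above by one that
has the same underlying divisor and comes from a model.

An \emph{approximating sequence} for $\ol D$ is a sequence of effective adelic
divisors $\ol E_k=\ol D_k+\widehat{(\varphi_k)}$, where
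$\varphi_k\in\Rat(X)^\times_\RR$ and $\ol D_k\to\ol D$ in a finite dimensional
space of adelic divisors. We write $N\leq\liminf E_k$ if this inequality holds
for the coefficient of each prime divisor.

\begin{Lemma}\label{lem:approx}
An adelic divisor $\ol D$ is pseudo-effective if and only if it has an
approximating sequence $(\ol E_k)$. Such a sequence has the following properties.
\begin{enumerate}
\item If a smooth prime divisor $\Gamma$ lies in no $E_k$, then
$(\ol E_k|_\Gamma)$ is an approximating sequence for an adelic divisor in the
class of $\ol D|_\Gamma$.
\item Let $0\leq N_k\leq E_k$ be supported on a fixed reduced divisor, and let
$N_k\to N$. Then the divisors $E_k-N_k$ underlie an approximating sequence for
some adelic divisor $(D-N,g')$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $\ol D$ is pseudo-effective, take $\ol D_k=\ol D+\ol A/k$ with $\ol A$ big.
The converse follows from the continuity of the arithmetic volume
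\cite[Theorem~5.2.1]{MoAdel}.

(1) Let $z$ be a uniformizer along $\Gamma$. The linear map
$\ol B\mapsto\ol B-\mult_\Gamma(B)\widehat{(z)}$ reduces us to the case where
$\Gamma$ occurs in neither $D$ nor any $D_k$. Then $\varphi_k$ has order zero
along $\Gamma$, and everything can be restricted.

(2) Choose Green functions for the components of the fixed reduced divisor. This
defines $\ol N_k$ and $\ol N$. Outside a finite set $S$ of places, the $\ol D_k$
come from one smooth model, and $\ol N_k$ comes from the closure of $N_k$. So the
Green functions of $\ol E_k-\ol N_k$ are non-negative outside $S$. At $v\in S$
they are uniformly bounded below on an open set whose closure avoids the fixed
divisor. By Lemma~\ref{lem:inf}(2) they are uniformly bounded below on
$X_v^{\an}$. It remains to add a constant at the places of $S$.
\end{proof}

\begin{Proposition}\label{prop:fixed}
Let $(\ol E_k)$ be an approximating sequence for $\ol D$. If there is a divisor
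$N\equiv D$ with $0\leq N\leq\liminf E_k$, then $\ol D$ has the Dirichlet
property.
\end{Proposition}

\begin{proof}
Choose $\delta_k\to0$ in $[0,1]$ with $(1-\delta_k)N\leq E_k$. By
Lemma~\ref{lem:approx}(2) and \eqref{eq:M} we have $D\sim_\RR N$, so we may
assume $D=N$. Put
\[
(G_k,\gamma_k)=\ol E_k-(1-\delta_k)\ol D .
\]
Then $G_k\geq0$. Modulo principal divisors, $(G_k,\gamma_k)$ tends to zero in a
finite dimensional space. As in the previous proof, there is a finite set $S$,
containing the infinite places, such that $g_v\geq0$ and $\gamma_{k,v}\geq0$ for
all $v\notin S$ and all $k$.

For $v\in S$ put $\lambda_v=\inf_Xg_v$, and fix $\epsilon>0$. On the open set
$\{g_v<\lambda_v+\epsilon\}$ we have
$\gamma_{k,v}\geq-(1-\delta_k)(\lambda_v+\epsilon)$. The two parts of
Lemma~\ref{lem:inf} give
\[
-\sum_{v\in S}n_v(\lambda_v+\epsilon)-o(1)\leq
\sum_vn_v\inf_X\gamma_{k,v}\leq o(1)\qquad(k\to\infty).
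\]
Hence $\sum_{v\in S}n_v\lambda_v\geq0$. By the $S$-unit theorem there is
$u\in O_{K,S}^\times\otimes\RR$ with $\log|u|_v\leq\lambda_v$ for all $v\in S$.
Then $\ol D+\widehat{(u)}\geq0$.
\end{proof}

\subsection{Derivatives of integral sections}

Let $O$ be the local ring of $O_K$ at a finite place. Let $L$ and $A$ be line
bundles on $X$, with $A$ ample. Let $(\mathscr X,\mathscr L,\mathscr A)$ be a
normal projective model of $(X,L,A)$ over $O$. A section of $L^m\otimes A^j$ is
\emph{integral} if it extends to $\mathscr L^m\otimes\mathscr A^j$. Equivalently,
its supremum norm for the model metric is at most one.

Fix $y\in X(K)$, local parameters $z_1,\dots,z_n$ at $y$, and generators $e$ and
$a$ of $L$ and $A$ at $y$. For $f\in\OO_{X,y}$ and a multi-index $\beta$, put
$f_\beta=\partial_z^\beta f/\beta!$.

\begin{Lemma}\label{lem:derivative}
There are $q\geq1$ and $h\in H^0(X,A^q)$ with $h(y)\neq0$ such that, whenever
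$fe^ma^j$ is an integral section, so is $f_\beta\,e^ma^jh^{|\beta|}$ for every
$\beta$.
\end{Lemma}

\begin{proof}
As $\mathscr X$ is projective, it is covered by finitely many affine open sets
$\Spec R$ which contain $y$, and on which $\mathscr L$ and $\mathscr A$ have
generators $e_R$ and $a_R$. Fix one of them. The Taylor map
$T(f)=\sum f_\beta\tau^\beta$ is a ring homomorphism
$\OO_{X,y}\to\OO_{X,y}[[\tau_1,\dots,\tau_n]]$. We need a version of Eisenstein's
theorem on algebraic power series.

\begin{Claim}
For each $f\in\OO_{X,y}$ there is $u\in R$ with $u(y)\neq0$ such that
$u^{|\beta|}f_\beta\in R$ for all $\beta\neq0$.
\end{Claim}

\begin{proof}
The elements with this property form a subring. It contains $K[z]$ and is closed
under inverting units of $\OO_{X,y}$. Since $z$ is \'etale at $y$, the ring
$\OO_{X,y}$ is a localization of $K[z,w]$, where $Q(z,w)=0$ for a polynomial $Q$
whose derivative in $w$ is a unit at $y$. It is enough to treat $w$.

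Put $W=T(w)-w$. The equation $Q(z+\tau,w+W)=0$ can be written as a finite sum
\[
W=\sum_{2|\beta|+l\geq2}c_{\beta,l}\,\tau^\beta W^l,\qquad
c_{\beta,l}\in\OO_{X,y}.
\]
Let $u\in R$ be a common denominator of the $c_{\beta,l}$ with $u(y)\neq0$.
Substituting $\tau=u^2\tau'$ and $W=uW'$, we get an equation of the same form
with coefficients $c_{\beta,l}u^{2|\beta|+l-1}\in R$. Solving it recursively
gives $W'\in R[[\tau']]$, so $u^2$ has the required property.
\end{proof}

Apply the claim to generators of the $O$-algebra $R$, and to the units $e_R/e$
and $a_R/a$ of $\OO_{X,y}$. We obtain one $u\in R$ with $u(y)\neq0$ such that
$R[[\tau/u]]$ contains $T(R)$, $T(e_R/e)/(e_R/e)$ and $T(a_R/a)/(a_R/a)$.
Therefore $f\mapsto u^{|\beta|}f_\beta$ preserves $(e_R/e)^m(a_R/a)^jR$ for all
$m,j\geq0$.

Since $A$ is ample, a power $A^q$ has a section $h$ with $h(y)\neq0$ that is
divisible by $u$ on the generic fiber of each chart. After multiplying $h$ by a
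non-zero integer, we have $h\in uRa_R^q$ on each chart. This proves the lemma.
\end{proof}

\section{Quasi-fibers and pseudo-effectivity}

In this section $n\geq2$. A \emph{quasi-fiber} is a non-zero effective divisor
$F$, with integer coefficients and geometrically connected support, whose
restriction to each of its components is numerically trivial. By Zariski's lemma,
$F$ is semiample if and only if it lies in a fiber of a fibration onto a curve.
In that case it is a rational multiple of that fiber.

\subsection{Quasi-fibers that do not move}

In this subsection and the next one we work over $\CC$. Totaro
\cite[Theorem~2.1]{To} proved that three pairwise disjoint, connected, non-zero
effective divisors with proportional rational cohomology classes are rational
multiples of fibers of a fibration onto a curve. Part (2) below is also an
argument from \cite{To}.

\begin{Lemma}\label{lem:quasi}
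Let $F$ be a quasi-fiber that is not semiample.
\begin{enumerate}
\item Up to scaling, at most two quasi-fibers are numerically proportional to
$F$. They are disjoint, and none of them is semiample.
\item If the components $\Gamma_i$ of $F$ are smooth, then no non-zero
holomorphic one-form pulls back to zero on every $\Gamma_i$. In particular,
$\Pic^0(X)\to\prod\Pic^0(\Gamma_i)$ has finite kernel.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Take two such quasi-fibers. Each is numerically trivial on the components of
the other. So a component of one that meets the other is contained in it. Thus
they are disjoint or have the same support, and in the second case they are
proportional. If one of them were semiample, then $F$ would lie in a fiber. The
bound follows from Totaro's theorem.

(2) Otherwise the images of the $\Alb(\Gamma_i)$ do not generate $\Alb(X)$. So
there is a non-constant map from $X$ to an abelian variety that contracts $F$ to
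a point. The pull-back of an ample divisor is nef and orthogonal to $F$, hence
numerically proportional to $F$. The image is therefore a curve, and $F$ lies in
a fiber of the Stein factorization. This is a contradiction.
\end{proof}

\subsection{Extension of a trivialization}

We use the following injectivity theorem of Zhou and Zhu
\cite[Theorem~2.1]{ZZ}, which extends \cite[Theorem~1.3]{GM}. Here $\mathcal I$
denotes the multiplier ideal.

\begin{Theorem}\label{thm:inj}
Let $(G_1,h_1)$ and $(G_2,h_2)$ be line bundles on a compact K\"ahler manifold
$X$, with singular metrics whose local weights are quasi-plurisubharmonic.
Assume that their curvature currents satisfy $\Theta_1\geq0$ and
$\Theta_1\geq b\Theta_2$ for some $b>0$. Let $s\neq0$ be a section of $G_2$ such
that $|s|_{h_2}$ is bounded. Then multiplication by $s$,
\[
H^q(X,K_X\otimes G_1\otimes\mathcal I(h_1))\longrightarrow
H^q(X,K_X\otimes G_1\otimes G_2\otimes\mathcal I(h_1h_2)),
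\]
is injective for every $q$.
\end{Theorem}

\begin{Proposition}\label{prop:extension}
Let $F$ be a quasi-fiber that is not semiample and whose support
$Y=\sum\Gamma_i$ has simple normal crossings. Let $M\in\Pic^0(X)$ and $L=M(F)$.
Assume that $L|_Y$ is trivial, and that $c_1(L)$ contains a closed positive
current $T$ whose local potentials are finite at every point of $Y$. Then a
positive power of $L$ has a global section without zeros on $Y$.
\end{Proposition}

\begin{proof}
We first extend the trivialization to infinitesimal neighborhoods.

\begin{Claim}\label{cl:formal}
$L$ is trivial on the scheme $Y+lF$ for every $l\geq1$.
\end{Claim}

\begin{proof}
Let $s_F$ be the canonical section of $\OO(F)$, and let $\phi$ be the local weight
of a metric on $\OO(F)$ with curvature $T$. Replacing $\phi$ by
$\max\{\phi,\log|s_F|\}$, we may assume that $s_F$ is bounded and that $\phi$ is
finite everywhere. Then all Lelong numbers of $T$ vanish. By Skoda's theorem,
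$e^{-c\phi}$ is locally integrable for every $c>0$.

Take $\epsilon>0$ so small that $Y-\epsilon F\geq0$. Give $G_1=L(Y)$ a metric
with curvature $(1+\epsilon)T+[Y-\epsilon F]$, and give $G_2=\OO(lF)$ the weight
$l\phi$. The coefficients of $Y-\epsilon F$ are less than one, so both multiplier
ideals in Theorem~\ref{thm:inj} are trivial by H\"older's inequality. That
theorem for $s=s_F^l$ and $q=n-1$, together with Serre duality, shows that
\[
H^1(X,L^{-1}(-Y-lF))\longrightarrow H^1(X,L^{-1}(-Y))
\]
is surjective. Hence $H^1(X,L^{-1}(-Y))\to H^1(lF,L^{-1}(-Y))$ is zero. The
connecting map of
\[
0\to L^{-1}(-Y)|_{lF}\to L^{-1}|_{Y+lF}\to L^{-1}|_Y\to0
\]
on global sections factors through this map. So a trivialization of $L^{-1}|_Y$
lifts.
\end{proof}

The next claim uses the deformation argument of Green and Lazarsfeld \cite{GL}.

\begin{Claim}\label{cl:restrict}
For some $m\geq1$, the map $H^1(X,M^m)\to\bigoplus_iH^1(\Gamma_i,M^m)$ is
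injective.
\end{Claim}

\begin{proof}
If $M$ is torsion, take $m$ with $M^m$ trivial, and use Lemma~\ref{lem:quasi}(2)
and Hodge symmetry. Otherwise, let $B\neq0$ be the identity component of the
Zariski closure of $\{M^m\}_{m\geq1}$ in $\Pic^0(X)$. Choose $M^m\in B$ in the
open set where $h^1$ takes its minimum on $B$. By cohomology and base change,
every $\xi\in H^1(X,M^m)$ extends to first order in every direction of $B$. A
non-zero such direction is represented by $\ol\omega$, for a holomorphic one-form
$\omega\neq0$, and then $[\ol\omega]\cup\xi=0$.

Suppose that $\xi\neq0$ lies in the kernel. Give $M$ its unitary flat structure.
The harmonic representative of $\xi$ is $\ol\eta$, where
$\eta\in H^0(X,\Omega^1_X\otimes M^{-m})$. Conjugates of holomorphic forms are
harmonic. So $\eta$ pulls back to zero on each $\Gamma_i$, and
$\omega\wedge\eta=0$. The closed semipositive form
$\theta=\sqrt{-1}\,\eta\wedge\ol\eta$ has a non-zero isotropic class orthogonal to
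$F$. Hence $c_1(F)=c[\theta]$ for some $c$. For a K\"ahler form $\kappa$ we get
\[
\int_F\sqrt{-1}\,\omega\wedge\ol\omega\wedge\kappa^{n-2}
=c\int_X\theta\wedge\sqrt{-1}\,\omega\wedge\ol\omega\wedge\kappa^{n-2}=0 .
\]
Thus $\omega$ vanishes on each $\Gamma_i$, which contradicts
Lemma~\ref{lem:quasi}(2).
\end{proof}

Take this $m$, and a trivialization $\sigma$ of $L^m$ on $Y+mF$. The obstruction
to extending $\sigma|_{mF}$ to $X$ lies in $H^1(X,L^m(-mF))=H^1(X,M^m)$. Its image
in $H^1(Y,M^m)$ is the obstruction to extending $\sigma|_{mF}$ to $Y+mF$, which
is zero. By Claim~\ref{cl:restrict}, $\sigma|_{mF}$ extends to $X$.
\end{proof}

\subsection{Triviality along a quasi-fiber}

We return to the number field $K$. An approximating sequence supplies both
hypotheses on $L$ in Proposition~\ref{prop:extension}.

\begin{Proposition}\label{prop:key}
Let $F$ be a quasi-fiber that is not semiample and whose support
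$Y=\sum\Gamma_i$ has simple normal crossings. Let $\ol P$ be an adelic divisor
with $P\equiv tF$ and $t>0$. Assume that $\ol P$ has an approximating sequence
$(\ol R_k)$ such that no $R_k$ contains a component of $Y$. Then $P$ is
$\RR$-linearly equivalent to an effective divisor disjoint from $Y$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:approx}(1) and \eqref{eq:M}, we have $P|_{\Gamma_i}\sim_\RR0$
for all $i$. The kernel of the restriction map
\[
\QQ F\oplus(\Pic^0(X)\otimes\QQ)\longrightarrow
\bigoplus\nolimits_i\Pic(\Gamma_i)\otimes\QQ
\]
has dimension at most one by Lemma~\ref{lem:quasi}(2). After tensoring with $\RR$
it contains the class of $P$. Replace $F$ and $\ol P$ by positive multiples, and
change $\ol P$ by a principal divisor. We may then assume that
$L:=\OO(P)=M(F)$ is a line bundle with $M\in\Pic^0(X)$, and that each
$L|_{\Gamma_i}$ has a nowhere vanishing section $e_i$. Enlarge $K$ so that every
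geometric connected component of every $\Gamma_i\cap\Gamma_{i'}$ has a
$K$-rational point.

\begin{Claim}\label{cl:sections}
There is an ample line bundle $A$ with the following property. For each place $v$
there are a constant $C$ and non-zero sections
$s_k\in H^0(X,L^{m_k}\otimes A^{j_k})$, with $m_k\geq1$ and $j_k\geq0$, such that
\[
j_k/m_k\to0\quad\text{and}\quad\|s_k\|_X\leq e^{Cm_k}\|s_k\|_{\Gamma_1}.
\]
\end{Claim}

Up to the value of $C$, this does not depend on the continuous metrics used.

\begin{proof}
Choose effective adelic divisors $\ol A_1,\dots,\ol A_l$, with each $A_\nu$ very
ample and not containing $\Gamma_1$, whose classes in $\Pic(X)\otimes\RR$ span a
space containing the finite dimensional family of classes in the approximating
sequence. Put $\ol A=\sum\ol A_\nu$. Adding to $\ol R_k$ non-negative multiples of
the $\ol A_\nu$ that tend to zero, we may assume that
\[
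\ol R_k=(R_k,g_k)=\ol P+\epsilon_k\ol A+\widehat{(\varphi_k)}+(0,\xi_k).
\]
Here the $\epsilon_k$ are positive rational numbers tending to zero, and
$\xi_k\to0$ in a finite dimensional space.

By Lemma~\ref{lem:inf}(1) on $\Gamma_1$, the sum
$\sum_wn_w\inf_{\Gamma_1}g_{k,w}$ is bounded. All $g_{k,w}$ are non-negative, so
$\inf_{\Gamma_1}g_{k,v}-\inf_Xg_{k,v}$ is bounded. The same holds for
$g_{k,v}-\xi_{k,v}$.

Fix $k$ and write $\varphi_k=\prod f_\nu^{x_\nu}$. The exponents $x$ for which
$P+\epsilon_kA+\sum x_\nu(f_\nu)$ is effective with the same support as $R_k$
form an open convex subset of a rational affine space. On this set the infima of
the Green function at $v$ over $X$ and over $\Gamma_1$ are finite concave
functions of $x$, hence continuous. So we may take $x$ rational, at the cost of
increasing the bound by one. Clearing denominators gives $s_k$.
\end{proof}

\begin{Claim}\label{cl:coboundary}
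For each place $v$ there are real numbers $c_i$ such that
\[
\log|(e_i/e_{i'})(y)|_v=c_{i'}-c_i
\quad\text{for all }y\in(\Gamma_i\cap\Gamma_{i'})(K).
\]
If $v$ is infinite, then $c_1(L)$ contains a closed positive current whose local
potentials are finite on $Y$.
\end{Claim}

\begin{proof}
First let $v$ be infinite. Take smooth metrics on $L$ and $A$, and let $\theta$
be the curvature of $L$. The functions
$u_k=m_k^{-1}\log(\|s_k\|/\|s_k\|_X)$ have supremum zero, and they are
plurisubharmonic with respect to forms tending to $\theta$. A subsequence
converges in $L^1$ to a $\theta$-plurisubharmonic function $u$. By Hartogs'
lemma,
\[
\sup_{\Gamma_1}u\geq\limsup_k\,\sup_{\Gamma_1}u_k\geq-C .
\]
On $\Gamma_i$, the function $u-\log\|e_i\|$ is plurisubharmonic or identically
$-\infty$. Hence it is a constant $c_i\in[-\infty,\infty)$. Evaluating $u$ at $y$
gives $c_{i'}=c_i+\log|(e_i/e_{i'})(y)|_v$. Since $c_1$ is finite and $Y$ is
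connected, all $c_i$ are finite. This proves both assertions.

Now let $v$ be finite. Use the metrics of a normal projective model of $(X,L,A)$,
and define
\[
c_i=\lim_{\epsilon\downarrow0}\ \sup_s\ \frac1m\log\|s/e_i^m\|_{\Gamma_i},
\]
where $s$ runs over the integral sections of $L^m\otimes A^j$ with $m\geq1$ and
$0\leq j\leq\epsilon m$. Clearly $c_i<\infty$. Rescaling the sections of
Claim~\ref{cl:sections} by constants shows that $c_1>-\infty$. By symmetry and
connectedness, it is enough to prove
\begin{equation}\label{eq:step}
c_{i'}\geq c_i+\log|(e_i/e_{i'})(y)|_v\quad\text{whenever }c_i>-\infty .
\end{equation}

We use the notation of Lemma~\ref{lem:derivative} at $y$. Put
$b=c_i+\log|(e_i/e)(y)|_v$. Choose a sequence of integral sections $s=fe^ma^j$
along which $j/m\to0$ and $m^{-1}\log\|s/e_i^m\|_{\Gamma_i}\to c_i$. Let
$\Delta_\rho$ be the closed polydisc of radius $\rho$ around $y$ in the
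coordinates $z$. Fix $r\leq1$ so small that $\Delta_r$ embeds in $X_v^{\an}$,
that $e$ and $a$ are generators on it, and that $|e_i/e|$ is constant on
$\Delta_r\cap\Gamma_i$.

Fix $\rho<r$. Apply Lemma~\ref{lem:inf}(2) on $\Gamma_i$ to the section $s/e_i^m$
of $A^j$ and to an open subset of $\Delta_\rho\cap\Gamma_i$. The loss is
$O(j)=o(m)$. This gives the first of the inequalities
\[
\log\sup_{\Delta_\rho}|f|\geq m(b-o(1)),\qquad
\log\sup_{\Delta_r}|f|\leq C_1m,
\]
and the second holds because $s$ is integral. The supremum on $\Delta_\rho$ equals
$\max_\beta|f_\beta(y)|\rho^{|\beta|}$, and similarly for $r$. A multi-index
$\beta$ that attains the maximum for $\rho$ therefore satisfies
\[
\log|f_\beta(y)|\geq m(b-o(1)),\qquad
\frac{|\beta|}m\leq\frac{C_1-b+o(1)}{\log(r/\rho)} .
\]
By Lemma~\ref{lem:derivative}, $s'=f_\beta e^ma^jh^{|\beta|}$ is an integral
section of $L^m\otimes A^{j'}$, where $j'=j+q|\beta|$. Evaluating it at $y$ gives
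\[
\frac1m\log\|s'/e_{i'}^m\|_{\Gamma_{i'}}\geq
b+\log|(e/e_{i'})(y)|_v-C_2\frac{j'}m-o(1).
\]
The constants $C_1$ and $C_2$ do not depend on $\rho$, and $\limsup j'/m$ tends to
zero as $\rho\to0$. This proves \eqref{eq:step}.
\end{proof}

The ratio $e_i/e_{i'}$ is a constant in $K^\times$ on each connected component of
$\Gamma_i\cap\Gamma_{i'}$. By Claim~\ref{cl:coboundary}, the product of these
constants along any cycle of the dual graph of $Y$ has absolute value one at every
place. So it is a root of unity. After replacing $L$ and $F$ by a common multiple
and rescaling the $e_i$, the sections $e_i$ agree on all double intersections.
Since $Y$ has simple normal crossings, they glue to a trivialization of $L|_Y$.

Proposition~\ref{prop:extension} now applies at an infinite place. It shows that
$H^0(X,L^m)\to H^0(Y,L^m)\simeq K$ is surjective after tensoring with $\CC$, for
some $m\geq1$. Hence this map is surjective.
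\end{proof}

\section{The Dirichlet property and rigidity}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $(\ol E_k)$ be an approximating sequence for $\ol D$. Put $P_0=P_\sigma(D)$ and
$N_0=N_\sigma(D)$. By lower semicontinuity, $N_0\leq\liminf E_k$. If $P_0\equiv0$,
then Proposition~\ref{prop:fixed} gives (1). So we assume $P_0\not\equiv0$.

\medskip\noindent\emph{Step 1: a quasi-fiber.}
Let $E\equiv D$ be effective. Then $E_0=E-N_0$ is effective and $E_0\equiv P_0$.
For each component $\Gamma$ of $E_0$, the class $P_0|_\Gamma$ is pseudo-effective.
By \eqref{eq:square} it has $H$-degree zero, so it is numerically trivial. The
intersection matrix of the components is rational. So, by Zariski's lemma, a
connected component of $E_0$ is a positive multiple of a quasi-fiber $F$. By the
Hodge index theorem, $P_0\equiv t_0F$ with $t_0>0$. We distinguish two cases.

\begin{enumerate}
\item[(A)] $F$ is semiample. Let $f:X\to C$ be the associated fibration. We
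replace $F$ by a smooth fiber and put $\mathcal F=\{F\}$.
\item[(B)] $F$ is not semiample. Let $\mathcal F$ be a set of representatives, up
to scaling, of the quasi-fibers numerically proportional to $F$. By
Lemma~\ref{lem:quasi}(1) it has one or two elements. We pull everything back to a
log resolution of their union that is an isomorphism elsewhere. The relations
$D\equiv t_0F+N_0$ and $0\leq N_0\leq\liminf E_k$ are preserved. No new element of
$\mathcal F$ appears, since it would be disjoint from the old ones and would come
from $X$.
\end{enumerate}

\medskip\noindent\emph{Step 2: removing the fixed part.}
Let $\mathcal S$ be the set of components of the members of $\mathcal F$. The
degrees of the $E_k$ are bounded. After passing to a subsequence,
$\mult_\Gamma E_k$ converges for each $\Gamma\in\mathcal S$. Define $N_k$ by
\[
\mult_\Gamma N_k=
\begin{cases}
\mult_\Gamma E_k&\text{if }\Gamma\in\mathcal S,\\
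\min\{\mult_\Gamma E_k,\mult_\Gamma N_0\}&\text{otherwise}.
\end{cases}
\]
Put $N=\lim N_k$ and $P=D-N$. By Lemma~\ref{lem:approx}(2), the divisors
$R_k=E_k-N_k$ underlie an approximating sequence for some $\ol P$. They contain no
member of $\mathcal S$, so $\langle P,\Gamma\rangle\geq0$ for
$\Gamma\in\mathcal S$.

On the other hand $P\equiv t_0F-(N-N_0)$, and $N-N_0$ is supported on
$\mathcal S$. So $P$ is orthogonal to the members of $\mathcal F$, and hence to
every $\Gamma\in\mathcal S$. By Zariski's lemma, $N-N_0$ is a linear combination
of the members of $\mathcal F$. Thus $P\equiv tF$, and $t\geq0$ because $P$ is
pseudo-effective. If $t=0$, then Proposition~\ref{prop:fixed} gives (1).

\medskip\noindent\emph{Step 3: the case $t>0$.}
In case (A), Lemma~\ref{lem:approx}(1) and \eqref{eq:M} give $P|_F\sim_\RR0$. The
sequence $\Pic^0(C)\to\Pic^0(X)\to\Pic^0(F)$ is exact up to isogeny. So $P-tF$ is
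$\RR$-linearly equivalent to the pull-back of a divisor of degree zero on $C$.
This gives (2).

In case (B), let $F_1\in\mathcal F$. By Proposition~\ref{prop:key},
$P\sim_\RR G$ for a non-zero effective divisor $G$ disjoint from $F_1$. As $G$ is
numerically proportional to $F_1$, it is numerically trivial on its own
components. So each connected component of $G$ is a multiple of a quasi-fiber.
This quasi-fiber is orthogonal to $F_1$, hence numerically proportional to it.
Therefore $\mathcal F=\{F_1,F_2\}$ and $P\sim_\RR t_2F_2$ with $t_2>0$.

The same argument applied to $F_2$ gives $P\sim_\RR t_1F_1$. The ratio $t_1/t_2$
is rational, because it is determined by intersection numbers. By
\cite[Lemma~1.1.1(3)]{MoD}, positive integer multiples of the disjoint divisors
$F_1$ and $F_2$ are linearly equivalent. Thus $F_1$ is semiample, which is a
contradiction.

Finally, in the situation of (2), every fiber of $f$ lies in the support of some
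effective divisor that is $\RR$-linearly equivalent to $D$ over a finite extension
of $K$. Taking Galois averages, we see that $|D|_\RR$ is infinite. This proves the
last assertion of the theorem. \qed

\medskip
As an application, we can compute an essential minimum.

\begin{Corollary}
Let $n\geq2$ and let $D$ be a rigid effective divisor with integer coefficients.
If $n=2$, or if \eqref{eq:square} holds, then the essential minimum of the height
of any $(D,g)$ equals $\sum_vn_v\inf_Xg_v$.
\end{Corollary}

\begin{proof}
The essential minimum $\lambda$ is at least this sum. Subtract $\lambda$ from the
Green functions at the infinite places. The result has essential minimum zero. Qu
and Yin \cite[Corollary~5.4]{QY} proved that an adelic line bundle with
non-negative essential minimum is pseudo-effective. A rigid divisor is not big, so
\eqref{eq:square} holds if $n=2$. By Theorem~\ref{thm:main}, our divisor becomes
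effective after adding some $\widehat{(\varphi)}$. Since $D$ is rigid, $\varphi$
lies in $K^\times\otimes\RR$. The product formula gives the opposite inequality.
\end{proof}

\subsection{Generic Green functions}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
The set of $t$ such that $\ol D+(0,\eta-t)$ is pseudo-effective is closed. It is
non-empty because $|D|_\RR\neq\emptyset$. It is bounded above by
Lemma~\ref{lem:inf}(1), applied after adding a fixed big divisor. So $\mu$ is well
defined. It is concave and non-decreasing, and $\mu(\eta+c)=\mu(\eta)+c$ for
constants $c$. In particular, it is continuous.

Call $\varphi\in\Rat(X)^\times_\RR$ \emph{admissible} if $D+(\varphi)\geq0$ and the
Green functions of $\ol D+\widehat{(\varphi)}$ are non-negative at all finite
places. Let $g_\varphi$ be the Green function of $\ol D+\widehat{(\varphi)}$ on
$X_\infty$. For admissible $\varphi$ we have
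\begin{equation}\label{eq:lower}
\min(g_\varphi+\eta)\leq\mu(\eta).
\end{equation}
The divisor $\ol D+(0,\eta-\mu(\eta))$ has the Dirichlet property if and only if
equality holds for some admissible $\varphi$.

\medskip\noindent\emph{Step 1.}
Let $\chi\geq0$ be a continuous function on $X_\infty$ with finite zero set
$\Sigma$. We show that
\begin{equation}\label{eq:strict}
\mu(\eta+t\chi)>\mu(\eta)\quad\text{for all $\eta$ and all }t>0 .
\end{equation}
By concavity it is enough to show that the left hand side is unbounded as
$t\to\infty$.

Let $E_1\neq E_2$ belong to $|D|_\RR$. Write $E_1-E_2=\sum a_\nu(f_\nu)$ with the
$a_\nu$ linearly independent over $\QQ$. Then each $(f_\nu)$ is supported on
$E_1+E_2$, and some $f=f_\nu$ is not constant. Let $B$ be the polar divisor of $f$.
We have $(E_1+E_2)/2=D+(\varphi_0)\geq cB$ for some $\varphi_0$ and some $c>0$.
Choose $\ol B$ so that the sections $1$ and $f$ have norm at most one at all finite
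places. After multiplying $\varphi_0$ by a positive integer,
$\ol D+\widehat{(\varphi_0)}-c\ol B$ has non-negative Green functions at the finite
places. Its Green function on $X_\infty$ is bounded below.

Fix $q>2\#\Sigma$. By the pigeonhole principle, there are non-zero polynomials
$Q\in\ZZ[T]$ of degree at most $q$ such that the section $Q(f)$ of $qB$ is
arbitrarily small on $\Sigma$. Given $R$, we can thus choose $Q$ so that the
admissible element $\psi=\varphi_0Q(f)^{c/q}$ satisfies $g_\psi>R$ near $\Sigma$.
For large $t$ we get $g_\psi+t\chi\geq R$ everywhere. By \eqref{eq:lower},
$\mu(\eta+t\chi)\geq R+\min\eta$. This proves \eqref{eq:strict}.

\medskip\noindent\emph{Step 2.}
Fix a finitely generated subgroup of $\Rat(X)^\times$ and a reduced divisor $Z$.
In the real span of the subgroup, the admissible $\varphi$ with
$\Supp(D+(\varphi))=Z$ form a locally closed set. There are only countably many
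such choices. So the admissible elements are covered by countably many compact sets
$\Phi$, on each of which the support $Z$ is constant. The function
$\exp(-g_\varphi(x))$ is then continuous on $\Phi\times X_\infty$, because the
multiplicities along the components of $Z$ stay positive. Hence
\[
\mathcal Z_\Phi=\Big\{\eta\ \Big|\ \max_{\varphi\in\Phi}\min(g_\varphi+\eta)
=\mu(\eta)\Big\}
\]
is closed. It remains to show that it has empty interior.

Let $\eta_0$ and $\delta>0$ be given. By compactness there is a finite set
$\Sigma\subseteq X_\infty$, disjoint from $Z$, such that
\[
m(\varphi):=\min_\Sigma(g_\varphi+\eta_0)\leq\min(g_\varphi+\eta_0)+\delta
\quad\text{for all }\varphi\in\Phi .
\]
The function
$\eta_1=\max\{\eta_0,\ \max_{\varphi\in\Phi}(m(\varphi)-g_\varphi)\}$ is
continuous. It lies between $\eta_0$ and $\eta_0+\delta$, and it equals $\eta_0$ on
$\Sigma$. Let $\chi\geq0$ be continuous with zero set $\Sigma$. Then
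$\min(g_\varphi+\eta_1+t\chi)=m(\varphi)$ for all $\varphi\in\Phi$ and $t\geq0$. By
\eqref{eq:lower} and \eqref{eq:strict},
\[
m(\varphi)\leq\mu(\eta_1)<\mu(\eta_1+t\chi)\qquad(t>0).
\]
So $\eta_1+t\chi\notin\mathcal Z_\Phi$. As $\delta$ and $t$ can be arbitrarily
small, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:criterion}]
If (1) holds, then $|D|_\RR$ is non-empty, and it has only one element by
Theorem~\ref{thm:generic}. Conversely, let $D$ be rigid. If $n\leq1$, then
$D\equiv0$, and Proposition~\ref{prop:fixed} applies with $N=0$. If $n=2$, then $D$
is not big, so \eqref{eq:square} holds. Whenever \eqref{eq:square} holds, (1)
follows from Theorem~\ref{thm:main}.
\end{proof}

Theorem~\ref{thm:generic} changes only the Green functions at infinity. So the
corollary also holds in the setting of \cite{MoD}, for a fixed divisor on a fixed
model.

\subsection{A rigid divisor without the Dirichlet property}

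\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $E$ be an elliptic curve with good reduction everywhere over a suitable $K$,
and put $B=E^3$. Let $\ol\Theta$ be a symmetric ample line bundle on $E$, rigidified
and equipped with its canonical metrics. An integral linear form $\ell$ in three
variables defines a map $\ell:B\to E$. By the theorem of the cube,
$\ell^*\ol\Theta$ is quadratic in $\ell$. So there is a linear map
$q\mapsto\ol L_q$, from real quadratic forms in three variables to classes of adelic
divisors on $B$, with $\ol L_{\ell^2}=\ell^*\ol\Theta$.

The class $\ol L_{\ell^2}$ is nef for rational $\ell$. By continuity it is
pseudo-effective for every real $\ell$. The Hermitian form of $L_q$ is a fixed
positive multiple of $q$. Hence a line bundle $L_q$ has no sections if $q$ is
indefinite.

Identify $\QQ^3$ with the field $k=\QQ(\sqrt[3]2)$, and put
$q_a(x)=\operatorname{Tr}(ax^2)$. In the coordinates $k\otimes\RR=\RR\times\CC$,
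\[
q_{(a',a'')}(x',x'')=a'x'^2+2\operatorname{Re}(a''x''^2).
\]
So $q_a$ is indefinite for every non-zero $a\in k$, while $q_{(1,0)}$ is the square
of a real linear form. Choose a basis $a_1,a_2,a_3$ of $k$ and positive real
numbers $\lambda_i$ with sum one such that $\sum\lambda_ia_i$ is a positive multiple
of $(1,0)$. After scaling the $a_i$ by a common integer,
$\ol L_i:=\ol L_{q_{a_i}}$ is a Hermitian line bundle on the abelian scheme
extending $B$. The class $\sum\lambda_i\ol L_i$ is pseudo-effective.

Let $\pi:X\to B$ be the bundle of rank one quotients of
$L_0\oplus L_1\oplus L_2\oplus L_3$, where $L_0=\OO_B$. Let $z_i$ be the
tautological section of $\OO_X(1)\otimes\pi^*L_i^{-1}$, and put $D=\{z_0=0\}$. For
every $m\geq1$,
\[
H^0(X,mD)=\bigoplus_{\nu_i\geq0,\ \nu_1+\nu_2+\nu_3\leq m}
H^0(B,L_1^{\nu_1}\otimes L_2^{\nu_2}\otimes L_3^{\nu_3})=K .
\]
For given rational functions $f_\nu$, the condition $D+\sum x_\nu(f_\nu)\geq0$
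defines a rational polyhedron. Its rational points are dense, so $D$ is rigid.

Put $w_i=z_i/z_0$, which is a rational section of $\pi^*\ol L_i^{-1}$. Define Green
functions of $D$ by
\[
g_v=\log\max\{r_v,\|w_1\|_v,\|w_2\|_v,\|w_3\|_v\},
\]
where $r_v=1$ at the finite places and $r_v=1/2$ at the infinite places. Then
$\ol D=(D,g)$ comes from the projective bundle over the abelian scheme. Each
$\ol D+\widehat{\operatorname{div}}(w_i)$ is effective and has the class of
$\ol D-\pi^*\ol L_i$. Hence the class
\[
\ol D=\sum\lambda_i(\ol D-\pi^*\ol L_i)+\pi^*\sum\lambda_i\ol L_i
\]
is pseudo-effective.

Suppose that $\ol D+\widehat{(\varphi)}\geq0$. By rigidity,
$\varphi\in K^\times\otimes\RR$. On the section $w_1=w_2=w_3=0$ we get
$|\varphi|_v\leq r_v$ for all $v$, which contradicts the product formula. This
settles $n=6$. For larger $n$, pull back to $X\times\PP^{n-6}$.
\end{proof}

\begin{Remark}\label{rem:limits}
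(1) Numerical effectivity cannot be omitted from Theorem~\ref{thm:main}. The class
$\sum\lambda_i\ol L_i$ on $B$ is pseudo-effective, and its underlying class is nef
with square zero. The kernel of its Hermitian form is not tangent to an abelian
subvariety of the same dimension. So it is not numerically equivalent to an
effective divisor, and both conclusions of the theorem fail.

(2) Suppose that a line bundle $L$ on a surface has a pseudo-effective adelic
metric, but that no positive power of $L$ has a non-zero section. The construction
above, applied to $\OO\oplus L$, would then give an example with $n=3$. So
extending Corollary~\ref{cor:criterion} to all threefolds requires a non-vanishing
theorem for such line bundles on surfaces. Theorem~\ref{thm:main} provides it when
$L$ is numerically equivalent to an effective divisor. We have not proved it in
general.
\end{Remark}

\end{document}
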